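\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\1}{\mathbf{1}}

\title[Finiteness and continuity of magnitude functions]
{On the finiteness and continuity of magnitude functions of compact metric spaces of negative type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study what finite magnitude implies about the magnitude function of a compact metric space. For subsets of $L_p$ with $1<p\le 2$, we prove that it forces the magnitude function to be finite everywhere, to be continuous, and to tend to $1$ at small scales. For subsets of $L_1$, all three conclusions fail. For arbitrary compact spaces of negative type, a finite magnitude function is right-continuous and can only jump downwards, and the possible sets of jumps are exactly the countable sets. We also disprove Meckes' conjecture that a compact convex subset of $L_1$ has finite magnitude only if its first Holmes--Thompson intrinsic volume is finite.
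\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Leinster \cite{L} defined the \textit{magnitude} $\Mag(A)$ of a finite metric space $(A,d)$ by summing the entries of the inverse of the matrix $(e^{-d(x,y)})_{x,y\in A}$. Write $tA=(A,td)$ for $t>0$. A metric space is of \textit{negative type} exactly when the matrix of $tA$ is positive definite for all finite subsets $A$ and all $t>0$. Subsets of $L_p$ with $1\le p\le2$ are examples. For a non-empty compact space $X$ of negative type, $\Mag(X)\in[1,\infty]$ is the supremum of the magnitudes of its finite subsets \cite{M1}, and $t\mapsto\Mag(tX)$ is its \textit{magnitude function}.

The magnitude function of a compact subset of a Euclidean space has three basic properties. It is finite \cite{L}, it is continuous on $(0,\infty)$ \cite[\S5]{M2}, and it tends to $1$ as $t\to0$ (see \cite{M3}). The last is called the \textit{one-point property}.

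Much less is known in infinite dimensions. Leinster and Meckes \cite{LM2} found compact subsets of $\ell_1$ whose magnitude is infinite at every scale, and showed that finiteness is independent of the scale for \textit{convex} sets. The one-point property can fail for finite spaces of negative type \cite{L,RY}, but such spaces cannot lie in $L_1$: the property holds in all finite-dimensional subspaces of $L_1$ \cite{LM2}. Meckes \cite{M3,M4} extended it to compact subsets of $L_1$ whose convex hull has finite first Holmes--Thompson intrinsic volume $\mu_1$. He conjectured that $\mu_1<\infty$ characterizes finite magnitude among compact convex sets \cite[Conjecture 1.5]{M4}. Continuity of magnitude in normed spaces is the subject of \cite[\S5, Question (2)]{LM1}. Pendyala \cite{P} recently showed that it fails under Hausdorff convergence and even under Lipschitz convergence, while it holds at finite sets in finite dimensions \cite{KL,P}. To our knowledge, the case of the rescalings of one fixed space has remained open, along with the other two questions below.

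\begin{problem} \label{problem:main}
Let $1\le p\le 2$, and let $X\subset L_p$ be compact with $\Mag(X)<\infty$. Is $\Mag(tX)$ finite for every $t>0$? When it is, must the magnitude function be continuous, and must $X$ have the one-point property?
\end{problem}

The outcome depends only on whether $p=1$.

\begin{thm} \label{thm:main}
The three questions in Problem \ref{problem:main} are answered as follows.
\begin{itemize}
\item For $1<p\le2$, all three answers are affirmative.
\item For $p=1$, all three answers are negative.
\end{itemize}
\end{thm}

The first assertion, which includes Hilbert spaces, will be Theorem \ref{thm:p}. The second follows from a more precise result, whose parts (a) and (b) settle the continuity question for all compact spaces of negative type. Finite sets count as countable.

\begin{thm} \label{thm:precise}
\leavevmode
\begin{itemize}
\item[(a)]
Let $X$ be a compact metric space of negative type with $\Mag(tX)<\infty$ for all $t>0$. Then both one-sided limits exist at each $t>0$, and
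$$
\lim_{s\downarrow t}\Mag(sX)=\Mag(tX)\le\lim_{s\uparrow t}\Mag(sX)<\infty.
$$
In particular, the set of discontinuities is countable.

\item[(b)]
Every countable subset of $(0,\infty)$ is the set of discontinuities of the everywhere finite magnitude function of some compact subset of $L_1$.

\item[(c)]
Let $S\subset(0,\infty)$ be relatively closed and closed under addition. Then there is a compact $X\subset\ell_1$ such that $\Mag(tX)<\infty$ if and only if $t\in S$.

\item[(d)]
For each $C\in[1,\infty)$, there is a compact $X\subset L_1$ with $\Mag(tX)=Ce^t$ for all $t>0$. There is also a compact $X\subset\ell_1$ whose magnitude function is finite everywhere and tends to $\infty$ as $t\to0$.
\end{itemize}
\end{thm}

For instance, a compact subset of $\ell_1$ can have finite magnitude at the integer scales and at no others. Closure under addition is a necessary condition in (c).

Our examples grow out of the counterexamples to monotonicity of Gomi and Tsuji \cite{GT}. Their idea is to set the triangle inequality aside and to prescribe a Schoenberg embedding of low dimension, whose degeneracy produces anomalous magnitude. The spaces so obtained are only semimetric. We keep the Gram matrix of a prescribed configuration, but enlarge its diagonal until it comes from a subset of $L_1$. Repeating each point many times makes the effect of the new diagonal negligible, by a reduction to orbits as in \cite[\S5.2]{GT} and \cite{RY}. If the configuration is analytic, then arbitrarily small pieces of it determine its magnitude, and this lets us make the space compact without changing the magnitude function (Theorem \ref{thm:realization}). As in \cite[\S4.3]{GT}, examples are combined by wedge sums.

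\smallskip

The sets in Theorem \ref{thm:precise} (b)--(d) are countable. For convex sets, we prove that continuity holds and that Meckes' conjecture is false.

\begin{thm} \label{thm:convex}
\leavevmode
\begin{itemize}
\item[(a)]
A compact convex subset of $L_1$ with finite magnitude has a continuous magnitude function on $(0,\infty)$.

\item[(b)]
There is a centrally symmetric compact convex set $K\subset\ell_1$ such that $\mu_1(K)=\infty$ and $\Mag(tK)\le e^t$ for all $t>0$.
\end{itemize}
\end{thm}

We do not know whether every compact convex subset of $L_1$ with finite magnitude has the one-point property.

\bigskip

In \S\ref{sec:preliminary}, we express magnitude as an interpolation problem in Fock spaces. Theorem \ref{thm:precise} (a) and the case $p>1$ are treated in \S\ref{sec:p}. The realization theorem and the examples for $p=1$ occupy \S\ref{sec:one}, and \S\ref{sec:convex} deals with convex sets. Appendix \ref{sec:appendix} supplies an estimate for stable densities that is used in \S\ref{sec:p}.

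\section{Preliminaries}
\label{sec:preliminary}

This section fixes notation and collects the known facts that we need.

\subsection{Magnitude and reproducing kernels}

Let $\Gamma$ be a real positive semidefinite kernel on a set $Y$. For $h:Y\to\C$, let $\|h\|_\Gamma$ be the norm of $h$ in the reproducing kernel Hilbert space of $\Gamma$, or $\infty$ if $h$ is not in that space. The following facts are standard \cite{A}.
\begin{enumerate}
\item[(R1)]
$\|h\|_\Gamma$ is the supremum of the norms of the restrictions of $h$ to finite subsets. If $Y$ is finite and $\Gamma$ is invertible, then $\|h\|_\Gamma^2=\langle h,\Gamma^{-1}h\rangle$.

\item[(R2)]
The norm of a function on $Y'\subset Y$ is the least norm of an extension to $Y$. When it is finite, the minimal extension is the orthogonal projection of any extension of finite norm onto the closed span of $\{\Gamma(\cdot,y)\}_{y\in Y'}$.

\item[(R3)]
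$\|hh'\|_{\Gamma\Gamma'}\le\|h\|_\Gamma\|h'\|_{\Gamma'}$ for pointwise products. If $\theta>0$ and $\theta\Gamma'-\Gamma$ is positive semidefinite, then $\|h\|^2_{\Gamma'}\le\theta\|h\|^2_\Gamma$.
\end{enumerate}

For a compact metric space $X$ of negative type, we write $|h|_t$ for the norm given by the kernel $e^{-td(x,y)}$. Then (R1) and (R3) give (cf.\ \cite[Theorem 4.1]{M2} and \cite{LM2})
\begin{equation} \label{eq:submult}
\Mag(tX)=|1|_t^2,\qquad \Mag((s+t)X)\le\Mag(sX)\,\Mag(tX).
\end{equation}
The magnitude function is a supremum of continuous functions, and is therefore lower semicontinuous.

\subsection{Fock spaces}

Let $H$ be a separable real Hilbert space. The \textit{Fock space} $\F_t=\F_t(H)$ is the reproducing kernel Hilbert space of $e^{t\langle v,w\rangle}$ on $H$. Its elements and its norm are given by
$$
f(v)=\sum_{k\ge0}\langle a_k,v^{\otimes k}\rangle,\qquad
\|f\|_t^2=\sum_{k\ge0}k!\,t^{-k}\|a_k\|^2<\infty,
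$$
where the $a_k$ are complex symmetric tensors. Such an $f$ extends to an entire function on the complexification of $H$. For $H=\R^m$, we have \cite{B}
\begin{equation} \label{eq:bargmann}
\|f\|_t^2=(t/\pi)^m\int_{\C^m}|f(z)|^2e^{-t|z|^2}\,dz,
\end{equation}
where $dz$ is the Lebesgue measure.

\begin{dfn}
For $Y\subset H$ and $\rho:Y\to\R$, we put
$$
M_t(Y,\rho)=\inf\{\|f\|_t^2 \mid f\in\F_t,\ f=e^{t\rho}\text{ on }Y\},
$$
with $\inf\emptyset=\infty$. We omit $\rho$ when it is understood.
\end{dfn}

Distinct exponential functions are linearly independent. Hence, for finite $Y$, (R1) and (R2) give
\begin{equation} \label{eq:finite}
M_t(Y)=\langle\1,Z^{-1}\1\rangle,\qquad
Z=\big(e^{-t(\rho(y)+\rho(y')-\langle y,y'\rangle)}\big)_{y,y'\in Y},
\end{equation}
where $\1$ is the vector of ones and $Z$ is positive definite. This is continuous in $t$. For general $Y$, the number $M_t(Y)$ is the supremum over finite subsets. In particular, it is unchanged when $H$ is enlarged.

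Let $X$ be compact and of negative type. Fix $x_0\in X$ and put $\rho(x)=d(x,x_0)$. By Schoenberg's theorem \cite{S}, there is a map $v:X\to H$ with $v(x_0)=0$ and $d(x,y)=\frac12\|v(x)-v(y)\|^2$, which we call a \textit{Schoenberg embedding}. Its Gram matrix $\rho(x)+\rho(y)-d(x,y)$ is the excess matrix of \cite{GT}. Since
$$
e^{-td(x,y)}=e^{-t\rho(x)}e^{t\langle v(x),v(y)\rangle}e^{-t\rho(y)},
$$
(R1) and (R2) show that
\begin{equation} \label{eq:fock}
|h|_t=\inf\{\|f\|_t \mid f\in\F_t,\ f\circ v=e^{t\rho}h\}.
\end{equation}
Fock spaces are applied to magnitude in \cite[\S5]{P}. The use of analyticity to decide whether a constant lies in the Hilbert space of a Gaussian kernel appears in \cite{SHS}.

\subsection{Wedge sums}

The wedge sum of pointed metric spaces identifies their base points. Distances between different summands are measured through this point.

\begin{lem} \label{lem:wedge}
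Let $X_1,X_2,\ldots$ be pointed compact subsets of $L_1$ (resp.\ $\ell_1$) whose diameters tend to $0$. Then their wedge sum $X$ is isometric to a compact subset of $L_1$ (resp.\ $\ell_1$), and
$$
\Mag(tX)=1+\sum_n(\Mag(tX_n)-1).
$$
\end{lem}

\begin{proof}
Move the base points to $0$, and place the $X_n$ in different summands of an $\ell_1$-sum of copies of the ambient space. The union is compact because the diameters tend to $0$. The formula holds for finitely many finite spaces \cite[\S2.3]{L}, and we take the supremum over finite subsets containing the base point.
\end{proof}

\section{The case of $p>1$}
\label{sec:p}

On $L_p$ with $1<p\le2$, the kernels $e^{-u\|x-y\|^p}$ with $u>0$ are positive semidefinite \cite{S}. In other words, $\|x-y\|^p$ is a semimetric of negative type. The first half of Theorem \ref{thm:main} is therefore contained in the following.

\begin{thm} \label{thm:p}
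Let $(X,d)$ be a compact metric space such that the semimetric $d^p$ is of negative type for some $p>1$. If $\Mag(X)<\infty$, then $\Mag(tX)$ is finite and continuous on $(0,\infty)$, and $\Mag(tX)=1+O(t)$ as $t\to0$.
\end{thm}

The proof has two parts. The first applies to all spaces of negative type and yields Theorem \ref{thm:precise} (a). Only the second uses $p>1$.

\subsection{The first part of the proof}

The next lemma adapts the classical argument that a measurable semigroup is continuous \cite{HP}.

\begin{lem} \label{lem:omega}
Let $X$ be compact and of negative type, with $\Mag(tX)<\infty$ for all $t>0$. Then $m(t)=|1|_t$ is locally bounded on $(0,\infty)$, and
$$
\omega(t,\epsilon)=|1-e^{-\epsilon\rho}|_{t+\epsilon}
$$
tends to $0$ as $\epsilon\downarrow0$, locally uniformly in $t\in(0,\infty)$.
\end{lem}

\begin{proof}
Let $0<a\le t\le b$. For each $s\in(0,t)$, \eqref{eq:submult} shows that $m(s)^2\ge m(t)$ or $m(t-s)^2\ge m(t)$. Hence $\{s\in(0,b)\mid m(s)^2\ge m(t)\}$ has measure at least $a/2$. As $m$ is finite and measurable, the measure of $\{s\in(0,b)\mid m(s)^2\ge N\}$ tends to $0$ as $N\to\infty$. So $m$ is bounded on $[a,b]$.

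Let $f_t\in\F_t$ be the minimal function with $f_t\circ v=e^{t\rho}$, and put $g_t(w)=f_t(w/\sqrt t)$. Then $g_t\in\F_1$ and $\|g_t\|_1=m(t)$. Define $g_{t,n}$ in the same way, using only the first $n$ points of a dense sequence in $X$. It is a linear combination of the functions $e^{\langle\cdot,\sqrt t\,v(x)\rangle}$ for these points $x$, with coefficients continuous in $t$. Thus $t\mapsto g_{t,n}\in\F_1$ is continuous. By (R2), $g_{t,n}\to g_t$ for each $t$. Therefore $t\mapsto g_t$ is measurable and locally Bochner integrable.

Put $(T_rg)(w)=g(rw)$. For $0<r\le 1$ these are contractions of $\F_1$, and they converge strongly to the identity as $r\uparrow1$. We have
$$
(f_{s+\epsilon}-f_s)\circ v=e^{(s+\epsilon)\rho}(1-e^{-\epsilon\rho}).
$$
Hence \eqref{eq:fock} gives, with $r=\sqrt{s/(s+\epsilon)}$,
\begin{equation} \label{eq:omega}
\omega(s,\epsilon)\le\|g_{s+\epsilon}-T_rg_s\|_1
\le\|g_{s+\epsilon}-g_s\|_1+\|g_s-T_rg_s\|_1.
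\end{equation}
The average of the right-hand side over $s\in[a,2a]$ tends to $0$ with $\epsilon$. This follows from the continuity of translations in the Bochner space $L_1$ for the first term, and from dominated convergence for the second. Finally, for $t\in[3a,b]$ and every $s\in[a,2a]$, (R3) gives
$$
\omega(t,\epsilon)\le m(t-s)\,\omega(s,\epsilon)\le\Big(\sup_{[a,b]}m\Big)\,\omega(s,\epsilon).
$$
Inserting \eqref{eq:omega} and averaging over $s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise} (a)]
The function $e^{-\epsilon\rho}$ is the kernel function at $x_0$ for the scale $\epsilon$, so $|e^{-\epsilon\rho}|_\epsilon=1$. From $1=1\cdot e^{-\epsilon\rho}+(1-e^{-\epsilon\rho})$ and (R3), we get
$$
m(s+\epsilon)\le m(s)+\omega(s,\epsilon).
$$
Taking $s=t$ gives $\limsup_{s'\downarrow t}m(s')\le m(t)$. Taking $s<s+\epsilon<t$ and using the uniformity in Lemma \ref{lem:omega} gives $\limsup_{s'\uparrow t}m(s')\le\liminf_{s\uparrow t}m(s)$. So the left limit exists, and it is finite by local boundedness. Lower semicontinuity supplies the remaining inequalities. A function with one-sided limits everywhere has countably many discontinuities.
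\end{proof}

\subsection{The second part of the proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Lemma \ref{lem:stable} with $\alpha=1/p$ gives
$$
e^{-td}=\int_0^\infty e^{-ud^p}\nu_t(u)\,du,\qquad
\nu_{\lambda t}\le\theta(\lambda)\nu_t\quad(\lambda\ge1),
$$
where $\theta(\lambda)=\lambda\min\{B,\lambda^N\}$. Thus $X$ is of negative type, and $\theta(t/s)e^{-sd}-e^{-td}$ is positive semidefinite for $s\le t$. By (R3),
\begin{equation} \label{eq:reverse}
|h|_s^2\le\theta(t/s)\,|h|_t^2\qquad(s\le t).
\end{equation}
(For Euclidean spaces, a comparison of this kind is in \cite[\S5]{M2}.)

Taking $h=1$, we find that $\Mag(sX)<\infty$ for $s\le1$, and then for all $s$ by \eqref{eq:submult}. Since $\theta(\lambda)\to1$ as $\lambda\downarrow1$, we also get $\limsup_{s\uparrow t}\Mag(sX)\le\Mag(tX)$. Continuity now follows from Theorem \ref{thm:precise} (a).

By \eqref{eq:reverse} and (R3), we have $|hh'|_1\le\theta(2)^{1/2}|h|_1|h'|_1$. So $\mathcal A=\{h : |h|_1<\infty\}$ is a Banach algebra with the norm $\|h\|_{\mathcal A}=\theta(2)^{1/2}|h|_1$, and convergence in $\mathcal A$ implies pointwise convergence. Lemma \ref{lem:omega} and \eqref{eq:reverse} show that $\|1-e^{-\epsilon\rho}\|_{\mathcal A}<1$ for some $\epsilon>0$. Therefore
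$$
\rho=\frac1\epsilon\sum_{n\ge1}\frac{(1-e^{-\epsilon\rho})^n}{n}\in\mathcal A,
$$
and the exponential series gives $|1-e^{-t\rho}|_1=O(t)$. The function $1-e^{-t\rho}$ vanishes at $x_0$, so at the scale $t$ it is orthogonal to $e^{-t\rho}$. For $t\le1$, we conclude that
$$
\Mag(tX)=1+|1-e^{-t\rho}|_t^2\le1+\frac Bt\,|1-e^{-t\rho}|_1^2=1+O(t).
$$
This completes the proof.
\end{proof}

\begin{rem}
The \textit{maximal energy} of $X$ is the supremum of $\iint d(x,y)\,d\nu(x)\,d\nu(y)$ over signed measures $\nu$ of total mass $1$. By \cite[Theorem 3.1]{P}, it equals $\lim_{t\to0}(\Mag(tX)-1)/t\in[0,\infty]$. Combined with Theorem \ref{thm:p}, this shows that a compact subset of $L_p$ with $1<p\le2$ has finite magnitude if and only if it has finite maximal energy. By Theorem \ref{thm:precise} (d), this equivalence fails in $L_1$.
\end{rem}

\section{The case of $p=1$}
\label{sec:one}

Here we prove Theorem \ref{thm:precise} (b), (c) and (d). All three rest on one construction.

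\subsection{A realization theorem}

We regard $\R^m$ as a coordinate subspace of $\ell_2$, and identify $L_1$ isometrically with $L_1(\R)$.

\begin{dfn}
Let $U\subset\R^k$ be open and connected, let $\gamma:U\to\ell_2$ be real analytic, and put $Y=\gamma(U)$. Let $\rho:Y\to(0,\infty)$ be such that $\rho\circ\gamma$ is real analytic. We call $(Y,\rho)$ a \textit{model} if the following hold.
\begin{enumerate}
\item[(i)]
Each $y\in Y$ has non-negative entries, and $\|y\|_{\ell_1}\le L\rho(y)$ for a constant $L>0$.
\item[(ii)]
$\inf_Y\rho=0$.
\end{enumerate}
\end{dfn}

\begin{thm} \label{thm:realization}
For every model $(Y,\rho)$ and every $\delta>0$, there is a countable compact set $X\subset L_1$ of diameter at most $\delta$ such that
$$
\Mag(tX)=M_t(Y,\rho)\in[1,\infty]\qquad\text{for all }t>0.
$$
\end{thm}

\begin{proof}
We first attach a space to any sequence $y_1,y_2,\ldots$ in $Y$, possibly with repetitions, such that $\rho_n=\rho(y_n)<\min\{L^{-2},\delta/2\}$ and $\rho_n\to0$.

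Take disjoint intervals $\Omega_1,\Omega_2,\ldots\subset(-\infty,0)$ of length $2/L^2$, and view each as a probability space. In $\Omega_j$, choose independent events $E_{n,j}$ ($n\ge1$) of probabilities $Ly_{n,j}/2<1$, where $y_{n,j}$ is the $j$-th entry of $y_n$. Their Lebesgue measures satisfy
$$
|E_{n,j}|=y_{n,j}/L,\qquad |E_{n,j}\cap E_{k,j}|=y_{n,j}y_{k,j}/2\quad(n\ne k).
$$
Take also disjoint intervals $W_n\subset(0,\infty)$ of lengths $\rho_n-\|y_n\|_{\ell_1}/L\ge0$. Let $x_0=0$, and let $x_n$ be the indicator function of $W_n\cup\bigcup_jE_{n,j}$. For distinct $n,k\ge1$, we get
\begin{equation} \label{eq:distance}
d(x_0,x_n)=\rho_n,\qquad d(x_n,x_k)=\rho_n+\rho_k-\langle y_n,y_k\rangle.
\end{equation}
We have $\langle y_n,y_k\rangle\le L^2\rho_n\rho_k<\rho_n$ for all $n,k\ge 1$, so the points are distinct. The set $X=\{x_0,x_1,\ldots\}$ is compact and has diameter at most $\delta$.

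By \eqref{eq:distance}, a Schoenberg embedding of $X$ into $\ell_2\oplus\ell_2$ is
$$
v(x_0)=0,\qquad v(x_n)=\big(y_n,\ (2\rho_n-\|y_n\|^2)^{1/2}e_n\big),
$$
where $(e_n)$ is the standard basis. If $f\in\F_t(\ell_2)$ equals $e^{t\rho}$ on $Y$, then $f(0)=1$ by continuity. The function $(y,y')\mapsto f(y)$ has the same norm as $f$, and is admissible for $h=1$ in \eqref{eq:fock}. Hence $\Mag(tX)\le M_t(Y)$.

It remains to choose the sequence so that equality holds. Let $B_n$ be the image under $\gamma$ of the first $n$ terms of a dense sequence in $U$. Then $M_t(B_n)$ increases to $M_t(\bigcup_n B_n)$, which equals $M_t(Y)$ by continuity. Put
$$
Y_n=\{y\in Y\mid\rho(y)<\min\{L^{-2},\delta/2,1/n\}\}.
$$
The set $\gamma^{-1}(Y_n)$ is open and non-empty. By the identity theorem, an $f\in\F_t$ that equals $e^{t\rho}$ on $Y_n$ does so on all of $Y$. Hence $M_t(Y_n)=M_t(Y)\ge M_t(B_n)$. Consequently, the open sets
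$$
\{t>0\mid M_t(A)>M_t(B_n)-1/n\},\qquad A\subset Y_n\text{ finite},
$$
cover $(0,\infty)$. They increase with $A$, so one of them, say for $A=A_n$, contains $[1/n,n]$.

Consider a block of the sequence in which each element of $A_n$ occurs $N$ times. The corresponding finite subspace of $X$ is invariant under permutations of the copies of each element. So its weighting is constant on these copies, and its magnitude at the scale $t$ is
$$
\langle\1,(Z+N^{-1}\Delta)^{-1}\1\rangle,\qquad\Delta=\mathrm{diag}(1-Z_{y,y})_{y\in A_n},
$$
where $Z$ is the matrix \eqref{eq:finite} of $A_n$. As $N\to\infty$, this converges to $M_t(A_n)$ uniformly on $[1/n,n]$. Fix $N$ such that it exceeds $M_t(B_n)-2/n$ there. Concatenating these blocks for $n=1,2,\ldots$ gives a sequence with $\Mag(tX)\ge M_t(Y)$ for all $t>0$.
\end{proof}

\subsection{Examples without the one-point property}
\label{subsec:one_point}

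Let $0\le c<1$ and $b=\sqrt{1-c}$. Then $Y=(0,1)\subset\R$ with $\rho(y)=by+cy^2/2$ is a model. The only entire function that agrees with $e^{t\rho}$ on $Y$ is $e^{t(bz+cz^2/2)}$. Writing $z=\xi+i\eta$ in \eqref{eq:bargmann}, we obtain
$$
M_t(Y)=\frac t\pi\iint e^{2tb\xi-t(1-c)\xi^2-t(1+c)\eta^2}\,d\xi\,d\eta
=\frac{e^t}{\sqrt{1-c^2}}.
$$
Theorem \ref{thm:realization} now gives the first statement of Theorem \ref{thm:precise} (d).

\subsection{Examples with discontinuities}

We look for a model that is a set of uniqueness for $\F_t$ when $t<1$, but not when $t=1$.

Put $a=\sqrt\pi/2$, and let $\sigma$ be the Weierstrass sigma function of the lattice $\Lambda=2a(\Z+i\Z)$. It is an odd entire function, real on $\R$, with $\sigma'(0)=1$. Its zeros are simple and form $\Lambda$. Moreover, $|\sigma(z)|e^{-|z|^2/2}$ is $\Lambda$-periodic \cite[Chapter 1]{Z}. Define entire functions
$$
G_1(z)=\frac{\sigma(z)}{z^2-4a^2},\qquad
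G_2(z)=\frac{e^{az}\sigma(z-a)}{z^2-a^2}.
$$
The function $|e^{az}\sigma(z-a)|e^{-|z|^2/2}=e^{a^2/2}|\sigma(z-a)|e^{-|z-a|^2/2}$ is periodic too, and the two numerators have no common zero. Therefore
\begin{equation} \label{eq:G}
|G_1(z)|^2+|G_2(z)|^2\asymp(1+|z|)^{-4}e^{|z|^2}\qquad(z\in\C),
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. On $(0,1)$, we have $G_1<0<G_2$.

Fix $0<\epsilon<1$, and put $b=(\epsilon,0,\epsilon)\in\R^3$ and
$$
U=\{(z,s)\in\R^2\mid0<s<z<1\},\quad
\gamma(z,s)=(z,sG_2(z),-sG_1(z)),\quad\rho(y)=\langle b,y\rangle.
$$
This is a model, since $\|\gamma(z,s)\|_{\ell_1}=O(z)$ and $\rho(\gamma(z,s))\ge\epsilon z$. Let $I_t$ be the closed subspace of $\F_t(\R^3)$ of functions vanishing on $Y=\gamma(U)$, and put
$$
g(z,w_1,w_2)=G_1(z)w_1+G_2(z)w_2.
$$

\begin{lem} \label{lem:ideal}
We have $I_t=0$ for $t<1$, and $g\in I_1$. For $t>1$, the space $I_t$ is the closure of $g\cdot\C[z,w_1,w_2]$.
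\end{lem}

\begin{proof}
Let $u=\sum_{|\beta|=k}\sum_{n\ge0}u_{\beta,n}z^nw^\beta$ be an entire function that is homogeneous of degree $k$ in $w=(w_1,w_2)$. The product of a non-zero linear form and a non-zero form of degree $k$ is non-zero. By compactness, the Gaussian $L_2$-norm of such a product on $\C^2$ is comparable to the product of the norms of the two coefficient vectors. We apply this for each $z$, use \eqref{eq:G}, and integrate in polar coordinates. The result is
\begin{equation} \label{eq:gu}
\|gu\|_t^2\asymp\sum_{\beta,n}|u_{\beta,n}|^2c_n(t),\qquad
c_n(t)=\int_\C\frac{|z|^{2n}e^{(1-t)|z|^2}}{(1+|z|)^4}\,dz,
\end{equation}
with constants depending only on $k$ and $t$. Since $c_0(1)<\infty$ and $g\circ\gamma=0$, we have $g\in I_1$. For $t>1$, every $c_n(t)$ is finite, so $g\cdot\C[z,w_1,w_2]\subset I_t$.

Conversely, let $f\in I_t$. By the identity theorem, $f$ vanishes on $\gamma(\C^2)$, which is the zero set of $g$. The differential of $g$ vanishes nowhere, so $f=gu$ with $u$ entire. Decompose $u=\sum_ku_k$ according to the degree in $w$. As monomials are orthogonal in $\F_t$, the sum $f=\sum_kgu_k$ is orthogonal and converges in norm. If $t<1$, then every $c_n(t)$ is infinite, and \eqref{eq:gu} forces $u_k=0$. If $t>1$, then \eqref{eq:gu} shows that $gu_k$ is the limit of the products of $g$ with the Taylor polynomials of $u_k$.
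\end{proof}

\begin{prop} \label{prop:jump}
For this model, $M_t(Y)\le e^{2\epsilon^2t}$, and $t=1$ is the one and only discontinuity of $M_t(Y)$.
\end{prop}

\begin{proof}
The functions in $\F_t$ that equal $e^{t\rho}$ on $Y$ form the coset $e^{t\langle b,\cdot\rangle}+I_t$. Since $e^{t\langle b,\cdot\rangle}$ represents evaluation at $b$, projecting it onto $I_t$ gives
$$
M_t(Y)=e^{2\epsilon^2t}-D(t),\qquad
D(t)=\sup\{|f(b)|^2\mid f\in I_t,\ \|f\|_t\le1\}.
$$
By Lemma \ref{lem:ideal}, $D(t)=0$ for $t<1$. On the other hand, $D(1)>0$, because $g(b)=\epsilon G_2(\epsilon)\ne0$. So $M_t(Y)$ is continuous on $(0,1)$ and discontinuous at $1$.

For $t>1$, the number $D(t)$ is the supremum of $|f(b)|^2/\|f\|_t^2$ over the non-zero $f\in g\cdot\C[z,w_1,w_2]$, a family independent of $t$. For each such $f$, the function $\|f\|_t^2$ is a convergent power series in $1/t$ on $(1,\infty)$. Hence $D$ is lower semicontinuous there, and $M_t(Y)$ is upper semicontinuous. As a magnitude function, it is also lower semicontinuous.
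\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise} (b)]
A point realizes the empty set. Otherwise, list the given set as $t_1,t_2,\ldots$ without repetition. Realize the model above with $2\epsilon^2\le2^{-n}t_n$ and $\delta=t_n/n$, and rescale the resulting space by $1/t_n$. We get a compact $X_n\subset L_1$ of diameter at most $1/n$ with $1\le\Mag(tX_n)\le e^{2^{-n}t}$, whose magnitude function is discontinuous exactly at $t_n$. The series in Lemma \ref{lem:wedge} converges locally uniformly. Hence the magnitude function of the wedge sum is finite, and is discontinuous exactly at the points $t_n$.
\end{proof}

\subsection{Examples whose finiteness depends on the scale}

For $J\subset(0,\infty)$, let $\Sigma(J)$ be the set of non-empty finite sums of elements of $J$.

\begin{lem} \label{lem:semigroup}
Let $J=\bigcup_{i=1}^m[c_i-r_i,c_i+r_i]$ with $0<r_i<c_i$, and let $\epsilon>0$. There is a model with $M_t(Y)\le1+\epsilon$ for $t\in J$ and $M_t(Y)=\infty$ for $t\notin\Sigma(J)$.
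\end{lem}

\begin{proof}
Let $R>0$. For $\tau\in U=(0,1)$, put $\rho(\gamma(\tau))=\tau$, where $\gamma(\tau)$ has the entries
$$
y_{i,0}=R(e^{c_i\tau}-1),\qquad
y_{i,j}=Rje^{c_i\tau}\frac{(r_i\tau)^j}{j!}\qquad(1\le i\le m,\ j\ge1).
$$
These are positive and their sum is $O(\tau)$, so we have a model. If $t=c_i+\lambda r_i$ with $|\lambda|\le1$, then
$$
e^{t\tau}=1+\frac{y_{i,0}}R+\sum_{j\ge1}\frac{\lambda^jy_{i,j}}{Rj}.
$$
The squared $\F_t$-norm of this affine function of $y$ is at most $1+3/(R^2t)$. For large $R$, this is at most $1+\epsilon$ throughout $J$.

Now suppose that $M_t(Y)<\infty$, so that $f(\gamma(\tau))=e^{t\tau}$ on $(0,1)$ for some $f\in\F_t$. By analyticity, this holds for all real $\tau$. We can write
$$
\gamma(\tau)=y_*+\sum_ie^{c_i\tau}E_i(\tau),
$$
where $y_*$ is constant and $E_i$ is an $\ell_2$-valued entire function of exponential type at most $r_i$. In particular, $\gamma(\tau)\to y_*$ exponentially fast as $\tau\to-\infty$. A Taylor expansion of $f$ at $y_*$ of sufficiently high order gives
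\begin{equation} \label{eq:expansion}
e^{t\tau}=f(y_*)+\sum e^{c\tau}E(\tau)+O(e^{(t+1)\tau})\qquad(\tau\le0).
\end{equation}
The sum is finite. In each term, $c=c_{i_1}+\cdots+c_{i_k}$ for some $k\ge 1$, and $E$ is a scalar entire function of exponential type at most $r=r_{i_1}+\cdots+r_{i_k}$. Note that $[c-r,c+r]\subset\Sigma(J)$.

For $\operatorname{Re}z<0$, multiply \eqref{eq:expansion} by $e^{-z\tau}$ and integrate over $\tau<0$. We get
$$
\frac1{t-z}=-\frac{f(y_*)}z+\sum\sum_{n\ge0}\frac{(-1)^nE^{(n)}(0)}{(c-z)^{n+1}}+\psi(z),
$$
where $\psi$ is holomorphic for $\operatorname{Re}z<t+1$. Each inner series is holomorphic for $|z-c|>r$. So the right-hand side is holomorphic on the half-plane $\operatorname{Re}z<t+1$ with $0$ and the discs $|z-c|\le r$ removed. This domain is connected, because the finitely many discs have real centres. Since the left-hand side has a pole at $t$, the point $t$ lies in one of the discs. Hence $t\in\Sigma(J)$.
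\end{proof}

\begin{lem} \label{lem:block}
Let $Q\ne\emptyset$ and $T$ be compact subsets of $(0,\infty)$ with $\Sigma(Q)\cap T=\emptyset$, and let $\epsilon>0$. There is a finite $A\subset\ell_1$ of diameter at most $\epsilon$ such that $\Mag(tA)\le1+\epsilon$ on $Q$ and $\Mag(tA)>1/\epsilon$ on $T$.
\end{lem}

\begin{proof}
We may assume $T\neq\emptyset$. The set $\Sigma(Q)$ is closed, and so has positive distance from $T$. Let $J$ be the closed $\eta$-neighbourhood of $Q$, where $0<\eta<\frac12\min Q$. It is a finite union of intervals. A sum of $k$ elements of $J$ is within $k\eta$ of $\Sigma(Q)$, and can lie in $T$ only if $k\le2\max T/\min Q$. Thus $\Sigma(J)\cap T=\emptyset$ for small $\eta$.

Lemma \ref{lem:semigroup} and Theorem \ref{thm:realization} give $X\subset L_1$ of diameter at most $\epsilon$, with $\Mag(tX)\le1+\epsilon$ on $Q$ and $\Mag(tX)=\infty$ on $T$. By the compactness of $T$, some finite $A\subset X$ has $\Mag(tA)>1/\epsilon$ on all of $T$. Finally, finite subsets of $L_1$ embed isometrically in $\ell_1$ \cite{DL}.
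\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise} (c) and (d)]
For (c), apply Lemma \ref{lem:block} with $\epsilon=2^{-n}$ and
$$
Q_n=(S\cap[1/n,n])\cup\{n+1\},\qquad
T_n=\{t\in[1/n,n]\mid\operatorname{dist}(t,S)\ge1/n\}.
$$
Let $X$ be the wedge sum of the resulting spaces for $n\ge1$. Each $t\in S$ lies in $Q_n$ for all large $n$, and each $t\notin S$ lies in $T_n$ for all large $n$. So the series in Lemma \ref{lem:wedge} converges exactly when $t\in S$.

The first statement of (d) was proved in \S\ref{subsec:one_point}. For the second, use instead $Q_n=[2^{-n},n]$ and $T_n=[2^{-n-2},2^{-n-1}]$. The series then converges for every $t>0$, while $\Mag(tX)>2^n$ on $T_n$. The sets $T_n$ cover $(0,1/4]$, so $\Mag(tX)\to\infty$ as $t\to0$.
\end{proof}

\section{Further results for convex sets}
\label{sec:convex}

We turn to the two statements of Theorem \ref{thm:convex}.

\subsection{Continuity for convex sets}

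\begin{proof}[Proof of Theorem \ref{thm:convex} (a)]
After a translation, the set $K$ contains $0$. Then $sK\subset tK$ for $s\le t$, so the magnitude function is non-decreasing. As observed in \cite{LM2}, it is then finite everywhere, by \eqref{eq:submult}. Theorem \ref{thm:precise} (a) allows only downward jumps, and a non-decreasing function has none.
\end{proof}

\subsection{A counterexample to Meckes' conjecture}

For a compact convex $K\subset L_1$, the quantity $\mu_1(K)$ is the supremum of the first Holmes--Thompson intrinsic volumes of its finite-dimensional sections. We only need the following fact \cite[Corollary 2.4]{M4}: for a compact convex set in $\ell_1^N$, this volume is twice the sum of the lengths of its $N$ coordinate projections.

Pendyala \cite[\S5]{P} used a triangle in $\ell_1^3$ to show that the magnitude of a convex set can be smaller than its intrinsic volumes predict. We obtain an unbounded gap by creating a polynomial relation among the coordinates.

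\begin{lem} \label{lem:convex}
For each $\epsilon>0$, there is a polytope $K=-K$ in some $\ell_1^N$ with diameter at most $\epsilon$, such that $\mu_1(K)\ge4$ and $\Mag(tK)\le e^{\epsilon t}$ for all $t>0$.
\end{lem}

\begin{proof}
Choose a real polynomial $P$ with $P(0)=0$ and $\int_{-1}^1(\operatorname{sgn}u-P'(u))^2\,du\le\epsilon$. Choose a real polynomial $w$ such that $\int_0^1q(r)w(r)\,dr=q'(0)$ for all polynomials $q$ with $\deg q\le\deg P$. Both are fixed before the large integer $n$ is chosen.

For $I\subset\{1,\ldots,n\}$ and $x\in\R^n$, put $x_I=\sum_{i\in I}x_i$ and
$$
\pi_I=\int_0^1r^{\#I}(1-r)^{n-\#I}\,dr,\qquad
\beta_I=\frac1{\pi_I}\int_0^1r^{\#I}(1-r)^{n-\#I}w(r)\,dr.
$$
Then $\sum_I\pi_I=1$ and $|\beta_I|\le\max_{[0,1]}|w|$. The polynomial
$$
q(r)=\sum_Ir^{\#I}(1-r)^{n-\#I}P(x_I)
$$
is the expectation of $P(\sum_i\xi_ix_i)$ for independent Bernoulli variables $\xi_i$ of mean $r$. Expanding in monomials shows that $\deg q\le\deg P$. Since $q'(0)=\sum_iP(x_i)$, we get
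\begin{equation} \label{eq:relation}
\sum_iP(x_i)=\sum_I\pi_I\beta_IP(x_I).
\end{equation}

Let $K\subset\ell_1^{n+2^n}$ be the image of $\{x\in\R^n\mid\sum_i|x_i|\le1\}$ under the injective linear map
$$
x\longmapsto\frac1n\big((x_i)_i,\ (\pi_Ix_I)_I\big).
$$
We label the points of $K$ by $x$. Since $|x_I|\le1$, the diameter of $K$ is at most $4/n$. Each of the first $n$ coordinate projections has length $2/n$, so $\mu_1(K)\ge4$.

For $|u|\le1$, let $\chi_u\in L_2[-1,1]$ be defined by $\langle\varphi,\chi_u\rangle=\int_0^u\varphi$. Then $\|\chi_u-\chi_{u'}\|^2=|u-u'|$. Hence
$$
v(x)=\sqrt{2/n}\,\big((\chi_{x_i})_i,\ (\sqrt{\pi_I}\,\chi_{x_I})_I\big)
$$
is a Schoenberg embedding of $K$ with base point $0$. Put
$$
b=\frac1{\sqrt{2n}}\big((\operatorname{sgn}-P')_i,\ (\sqrt{\pi_I}\,(\operatorname{sgn}+\beta_IP'))_I\big).
$$
By \eqref{eq:relation},
$$
\langle b,v(x)\rangle
=\frac1n\sum_i\big(|x_i|-P(x_i)\big)+\frac1n\sum_I\pi_I\big(|x_I|+\beta_IP(x_I)\big)=\rho(x).
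$$
Taking $f=e^{t\langle b,\cdot\rangle}$ in \eqref{eq:fock}, we find $\Mag(tK)\le e^{t\|b\|^2}$. Finally, $\|b\|^2\le\epsilon/2+C/n$, where $C$ depends only on $P$ and $w$. Any sufficiently large $n$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex} (b)]
Let $K_j$ be given by Lemma \ref{lem:convex} with $\epsilon=2^{-j}$, and put $K=\prod_{j\ge1}K_j\subset\ell_1$. This set is convex and centrally symmetric, and it is compact because the diameters are summable. Its section $K^{(m)}=K_1\times\cdots\times K_m$ by a coordinate subspace has $\mu_1(K^{(m)})\ge4m$. Hence $\mu_1(K)=\infty$.

Magnitude is multiplicative under $\ell_1$-products \cite[Proposition 3.1.4]{L}, so $\Mag(tK^{(m)})\le e^t$. The subsets $K^{(m)}$ converge to $K$ in the Hausdorff distance, and magnitude is continuous along such approximations from inside \cite[Corollary 2.7]{M1}. Therefore $\Mag(tK)\le e^t$.
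\end{proof}

\appendix

\section{A comparison of stable densities}
\label{sec:appendix}

\begin{lem} \label{lem:stable}
Let $0<\alpha<1$. There are probability densities $\nu_t$ on $(0,\infty)$ and constants $B\ge1$, $N\ge0$ such that, for all $t>0$, $r\ge0$ and $\lambda\ge1$,
$$
e^{-tr^\alpha}=\int_0^\infty e^{-ur}\nu_t(u)\,du,\qquad
\nu_{\lambda t}\le\lambda\min\{B,\lambda^N\}\,\nu_t.
$$
\end{lem}

\begin{proof}
By Pollard's formula \cite{Po} and scaling, the first identity holds for the stable densities $\nu_t(u)=tu^{-1-\alpha}\Phi(tu^{-\alpha})$, where
$$
\Phi(x)=\frac1\pi\sum_{k\ge1}(-1)^{k+1}\frac{\Gamma(\alpha k+1)}{k!}\sin(\pi\alpha k)\,x^{k-1}.
$$
The function $\Phi$ is entire, and $\Phi(0)>0$. Stable densities are unimodal \cite{Y}. The mode of $\nu_1$ is positive, since otherwise $\nu_1$ would be bounded below near $0$ and its Laplace transform could not decay faster than $1/r$. Also, $\nu_1$ has no zero in $(0,\infty)$: by unimodality it would vanish on an interval, contrary to analyticity.

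It follows that $\Phi>0$ on $[0,\infty)$. As $\Phi(u^{-\alpha})=u^{1+\alpha}\nu_1(u)$ increases for small $u$, the function $\Phi$ decreases on some $[x_1,\infty)$. Put
$$
B=\frac{\max_{[0,x_1]}\Phi}{\min_{[0,x_1]}\Phi},\qquad
N=\max_{0\le x\le x_1}\frac{x\Phi'(x)}{\Phi(x)}.
$$
Then $\Phi(\lambda x)\le\min\{B,\lambda^N\}\Phi(x)$ for all $x\ge0$ and $\lambda\ge1$, which is the required inequality.
\end{proof}

\end{document}
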